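# The sample complexity of nonconvex stochastic compositional optimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Sun and Yin find an $\varepsilon$-stationary point of a composition of $N$ expectations with $O(\varepsilon^{-4})$ samples. Later work reduced the exponent to 3 but did not determine what the composition itself costs. We give a new algorithm and matching lower bounds for all randomized algorithms. For two levels, and for every fixed $N$, we determine the high-accuracy minimax complexity in every problem parameter. When the levels have equal constants and may share samples, we also determine the dependence on depth, which is $N^{7/2}$. The algorithm has a single loop, stores no Jacobian, and needs weaker assumptions than those of Chen, Sun and Yin.

## 1. Setting and results

### 1.1 Setting

We minimize
$$F=f_N\circ\cdots\circ f_1,\qquad f_n(y)=\mathbb E f_n(y;\xi),\qquad f_n(\cdot;\xi):\mathbb R^{d_{n-1}}\to\mathbb R^{d_n},\quad d_N=1,$$
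starting from $x^0=0$, where $F(x^0)-\inf F\le\Delta$. The sample maps are $C^1$, and their Jacobians $J_n(y;\xi)$ are unbiased for the Jacobian $J_n(y)$ of $f_n$.

The levels are *independent* if they use independent components of $\xi$. In general they may share randomness, as when they are evaluated on the same data.

Norms are Euclidean or operator norms, and all constants $C_n,L_n,V_n$ are positive. Assumptions m1–m4 of Chen, Sun and Yin [1] are as follows.

**(S)** For all $n,y,y'$,
$$\mathbb E\|J_n(y;\xi)\|^2\le C_n^2,\qquad \|J_n(y;\xi)-J_n(y';\xi)\|\le L_n\|y-y'\|\ \text{ a.s.},\qquad \mathbb E\|f_n(y;\xi)-f_n(y)\|^2\le V_n^2 .$$
Also, the product of the $N$ sample Jacobians at any fixed points is unbiased for the product of their means.

The problem in [1] is posed with independent levels, although the authors note that the last condition does not require independence.

Our upper bound needs less than (S). For a random matrix $A$, let $\|A\|_{\rm ms}^2=\max\{\|\mathbb EA^\top A\|,\|\mathbb EAA^\top\|\}$, which is at most $\mathbb E\|A\|^2$.

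**(W)** For all $n,y,y'$,
$$\|J_n(y;\xi)\|_{\rm ms}\le C_n,\qquad \|J_n(y;\xi)-J_n(y';\xi)\|_{\rm ms}\le L_n\|y-y'\|,\qquad \mathbb E\|f_n(y;\xi)-f_n(y)\|^2\le V_n^2 .$$

An algorithm works in rounds. In each round one fresh sample $\xi$ is drawn. The algorithm then makes at most $M$ adaptive queries $(n,y)$, each answered by $f_n(y;\xi)$ and $J_n(y;\xi)$. Here $M$ is any finite number that does not depend on the dimensions.

The *sample complexity* $\mathcal K(\varepsilon)$ of a class is the least number of rounds in which some randomized algorithm achieves $\mathbb E\|\nabla F(\hat x)\|\le\varepsilon$ on every instance, in all dimensions.

### 1.2 Previous results

- Chen, Sun and Yin [1] prove an $O(\varepsilon^{-4})$ bound for their method SCSC.
- Zhang and Xiao [2] prove $O(N^4\varepsilon^{-3})$ level evaluations. This notation suppresses constants of the whole composition, such as its smoothness, which also grow with $N$. They assume that every sample map and sample Jacobian is Lipschitz, and their batches grow as $\varepsilon\to0$.
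- Jiang et al. [3] obtain $O(\varepsilon^{-3})$ with a single loop and constant batches. The constant in their Theorem 1 is exponential in $N$, even when all Lipschitz constants equal 1.

Both [2] and [3] track full Jacobians and measure their errors in the Frobenius norm. The recent paper [4] lists $\varepsilon^{-3}$ as the best known rate under assumptions of this type.

The lower bound invoked in this literature is the one-level $\Omega(\varepsilon^{-3})$ bound of Arjevani et al. [5] under mean-square smoothness. Peng, Tang and Jia [6] recently proved tight one-level finite-sum bounds with individually smooth components. Neither result involves noise in inner values, or depth. I know of no nonconvex lower bound that does.

### 1.3 New results

Put $G_n=C_1\cdots C_n$, $G_0=1$ and $G=G_N$, and define
$$\ell_n=\frac{L_nG_{n-1}}{C_n},\qquad v_n=\frac{V_n}{G_n},\qquad \Lambda_n=\sum_{i>n}\ell_i,\qquad \Lambda=\Lambda_0 .$$
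Let $\mathcal S=\{s\in\mathbb R^{N-1}:\|s\|\le1,\ 0\le s_n\le\sqrt{2v_n\ell_n}\}$, and set
$$H_{\rm val}=\max_{s\in\mathcal S}\Big(\sum_{n=1}^{N-1}\Lambda_n\sqrt{v_ns_n}\Big)^2,\qquad H=N\Lambda+H_{\rm val},$$
$$H_*=\max\Big\{\max_n\ell_n,\ \max_{1\le n<N}\Lambda_n^2v_n\min\{1,\sqrt{v_n\ell_n}\}\Big\}.$$
Bounding term by term gives $H_*\le H\le3N^2H_*$.

Throughout, $c$, $C$ and the constants in $O,\Omega,\Theta$ are absolute. "Small $\varepsilon$" means $\varepsilon$ below a threshold that depends only on $N,\Delta$ and the $C_n,L_n,V_n$.

**Theorem 1 (upper bound).** Assume (W) and $0<\varepsilon\le G$. The algorithm of Section 2 achieves $\frac1K\sum_{k=0}^{K-1}\mathbb E\|\nabla F(x^k)\|^2\le\varepsilon^2$ with
$$O\bigg(\frac{\Delta G^2H}{\varepsilon^3}+\frac{N^2\Delta G\Lambda+NG^2\big(N+\sum_{n=1}^{N-1}\Lambda_nv_n\big)^2}{\varepsilon^2}\bigg)$$
samples. After a one-time initialization, it runs a single loop with batch size $16N$. Each sample is used for at most two values and two vector–Jacobian products per level.

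A uniformly random iterate then satisfies $\mathbb E\|\nabla F(\hat x)\|\le\varepsilon$.

**Theorem 2 (lower bound).** For all parameter values and small $\varepsilon$,
$$\mathcal K(\varepsilon)\ge c\,\Delta G^2H_*\,\varepsilon^{-3}.$$
This holds already for instances of (S) in which only one level is random and each sample map is $C_n$-Lipschitz.

For every fixed $N$, the two theorems therefore match in all parameters, with or without independence. In particular they settle the setting of the main theorem of [1].

**Corollary 3 (two levels).** Let $F=f\circ g$ and $L_F=C_g^2L_f+C_fL_g$. Under (S) or (W), with or without independence, and for small $\varepsilon$,
$$\mathcal K(\varepsilon)=\Theta\bigg(\frac{\Delta}{\varepsilon^3}\Big[C_fC_gL_F+C_g^2L_f^2\,V_g\min\big\{C_g,\sqrt{V_gL_g}\big\}\Big]\bigg).$$

*Proof.* Substitute $G=C_fC_g$, $\ell_1=L_g/C_g$, $\ell_2=L_fC_g/C_f$ and $v_1=V_g/C_g$ into Theorems 1 and 2. ∎

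By the case $N=1$, the first term is the complexity of a non-compositional problem with constants $C_fC_g$ and $L_F$. The second term is the price of composition. It is present even when $f$ is deterministic, and it can exceed the first by an arbitrarily large factor.

**Theorem 4 (depth).** Let $N\ge2$, $C_n=1$, $L_n=L$, $V_n=V$ and $LV\ge N^{-1/2}$. Under (S) or (W), for small $\varepsilon$,
$$\mathcal K(\varepsilon)=\Theta\big(N^{7/2}\Delta L^2V\varepsilon^{-3}\big).$$
For independent levels the same upper bound holds, and $\mathcal K(\varepsilon)=\Omega(N^{5/2}\Delta L^2V\varepsilon^{-3})$.

Counted in level evaluations, our upper bound here grows as $N^{9/2}$. The bound of [2] grows at least as $N^5$, since its suppressed smoothness constant is $NL$. The bound of [3] is exponential.

The exponent 3 is not new, and Theorem 2 shows that it cannot be lowered under (S). What is new is the optimal coefficient, the algorithm that attains it under (W), and the compositional lower bounds. For independent levels and growing $N$, a factor $N$ remains open in Theorem 4.

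### 1.4 Normalization

Replace $f_n(y;\xi)$ by
$$f_n(G_{n-1}y;\xi)/G_n. \tag{1}$$
This invertible rescaling changes $(C_n,L_n,V_n)$ into $(1,\ell_n,v_n)$ and divides $F$, $\Delta$ and $\varepsilon$ by $G$. We may therefore assume from now on that $C_n=1$.

## 2. The upper bound

### 2.1 The algorithm

The vector $y_n$ tracks the value of level $n$. The vector $z_n$ tracks the gradient of the objective with respect to that value. Set $y_0^k=x^k$ and $z_N^k=1$, and let $\Pi$ denote projection onto the unit ball.

**Initialization.**

1. For $n=1,\dots,N-1$, let $y_n^0$ be the average of $f_n(y_{n-1}^0;\xi)$ over $B$ fresh samples.
2. For $n=N,\dots,1$, average $J_n(y_{n-1}^0;\xi)^\top z_n^0$ over $B$ fresh samples and apply $\Pi$ to get $z_{n-1}^0$.
3. Give each variable the same value at time $-1$ as at time $0$.

**Iteration $k=0,\dots,K-1$.** Draw $b=16N$ fresh samples, and let hats denote averages over them. Update
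$$\begin{aligned}
x^{k+1}&=x^k-\alpha z_0^k,\\
y_n^{k+1}&=\hat f_n(y_{n-1}^k)+(1-\beta_n)\big(y_n^k-\hat f_n(y_{n-1}^{k-1})\big)&&(1\le n<N),\\
z_{n-1}^{k+1}&=\Pi\Big[\hat J_n(y_{n-1}^k)^\top z_n^k+(1-\gamma)\big(z_{n-1}^k-\hat J_n(y_{n-1}^{k-1})^\top z_n^{k-1}\big)\Big]&&(1\le n\le N).
\end{aligned}$$

Each tracker is a STORM recursion [7], as used for values in [1]. Jacobian–vector estimators appear in [8]. Here every level reads only the previous state. Its input is thus independent of the current batch, which is why the levels need not be independent.

**Parameters.** Let $s$ be a maximizer in the definition of $H_{\rm val}$. Its entries are positive, because $\mathcal S$ is convex, contains a positive vector, and the square root has infinite slope at 0. First-order optimality gives
$$\sum_n\Lambda_n\sqrt{v_n}\,\frac{t_n}{\sqrt{s_n}}\le\sqrt{H_{\rm val}}\qquad\text{for all }t\in\mathcal S. \tag{2}$$
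Set
$$\alpha=\min\Big\{\frac{N\varepsilon}{2^{12}H},\frac1{2^7N\Lambda}\Big\},\qquad\eta=\alpha\varepsilon,\qquad\beta_n=\min\Big\{1,\frac{\eta s_n}{v_n}\Big\},\qquad\gamma=\Lambda\eta,$$
$$B=\Big\lceil16\varepsilon^{-2}\Big(2N+\sum_{n=1}^{N-1}\Lambda_nv_n\Big)^2\Big\rceil,\qquad K=\max\Big\{N,\Big\lceil\frac{4\Delta}{\alpha\varepsilon^2}\Big\rceil\Big\}.$$
Since $\varepsilon\le1$, we have $N\gamma\le1$ and $B\ge\max\{b,N^2\}$. The total number of samples is $bK+(2N-1)B$, which has the order claimed in Theorem 1.

### 2.2 Three lemmas

For a random sequence, write $[\![a^k]\!]=\big(\frac1K\sum_{k=0}^{K-1}\mathbb E\|a^k\|^2\big)^{1/2}$. This is an $L^2$ norm. All second moments below are finite, by induction on $k$.

**Lemma 5 (one tracker).** Let $\varphi(u;\xi)$ have mean $\varphi(u)$ and centered version $\tilde\varphi(u;\xi)$. Let $u^k$ be determined before batch $k$, with $u^{-1}=u^0$. Let $Q$ be a closed convex set containing $w^0=w^{-1}$ and all $\varphi(u^k)$. For $0<\beta\le1$, let
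$$w^{k+1}=\Pi_Q\big[\hat\varphi(u^k)+(1-\beta)(w^k-\hat\varphi(u^{k-1}))\big],\qquad e^k=w^k-\varphi(u^{k-1}).$$
With $\xi$ an independent sample, define $\iota^2=\mathbb E\|e^0\|^2$ and
$$\mu=[\![\varphi(u^k)-\varphi(u^{k-1})]\!],\quad S=[\![\tilde\varphi(u^k;\xi)-\tilde\varphi(u^{k-1};\xi)]\!],\quad\tau=[\![\tilde\varphi(u^{k-1};\xi)]\!].$$
Then $\mu^2+S^2=[\![\varphi(u^k;\xi)-\varphi(u^{k-1};\xi)]\!]^2$, and
$$[\![e^k]\!]\le\iota+\frac{S+\beta\tau}{\sqrt{b\beta}},\qquad[\![w^k-w^{k-1}]\!]\le\mu+\frac{2(S+\beta\tau)}{\sqrt b}+\beta\iota .$$

*Proof.* The identity is the bias–variance decomposition.

Let $\zeta^k$ be the batch average of $\tilde\varphi(u^k;\xi)-\tilde\varphi(u^{k-1};\xi)+\beta\tilde\varphi(u^{k-1};\xi)$. It has conditional mean zero, and $[\![\zeta^k]\!]\le(S+\beta\tau)/\sqrt b$. The point $\bar w$ before projection satisfies
$$\bar w-\varphi(u^k)=(1-\beta)e^k+\zeta^k,\qquad\bar w-w^k=\varphi(u^k)-\varphi(u^{k-1})+\zeta^k-\beta e^k .$$
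Projection increases the norm of neither difference.

The first equation gives $\mathbb E\|e^{k+1}\|^2\le(1-\beta)\mathbb E\|e^k\|^2+\mathbb E\|\zeta^k\|^2$. Unrolling and averaging gives $[\![e^k]\!]^2\le\iota^2+[\![\zeta^k]\!]^2/\beta$, which implies the first bound.

The second equation gives $[\![w^k-w^{k-1}]\!]\le[\![w^{k+1}-w^k]\!]\le\mu+[\![\zeta^k]\!]+\beta[\![e^k]\!]$, which implies the second. ∎

The next lemma shows that all levels draw on one variance budget. This is what controls the dependence on depth.

**Lemma 6.** Suppose nonnegative numbers satisfy $\sqrt{\mu_n^2+S_n^2}\le D_{n-1}+a_n$ and $D_n\le\mu_n+j_n$ for $n=1,\dots,m$. Then every $D_n$, every $\mu_n$, and $\|S\|=(\sum_nS_n^2)^{1/2}$ are at most $D_0+\sum_n(a_n+j_n)$.

*Proof.* Let $E_n=(D_n^2+\sum_{i\le n}S_i^2)^{1/2}$. Two applications of the triangle inequality give
$$E_n\le j_n+\Big(\mu_n^2+S_n^2+\sum_{i<n}S_i^2\Big)^{1/2}\le j_n+a_n+E_{n-1}.$$
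Also $E_0=D_0$ and $\mu_n\le E_{n-1}+a_n$. ∎

The last lemma is Landau's interpolation inequality, applied in $L^2$.

**Lemma 7.** The centered maps satisfy $\mathbb E\|\tilde f_n(y;\xi)-\tilde f_n(y';\xi)\|^2\le2v_n\ell_n\|y-y'\|^2$.

*Proof.* Let $\tilde J_n$ be the centered Jacobian. For a unit vector $h$ and $t>0$,
$$2t\,\tilde J_n(y;\xi)h=\tilde f_n(y+th;\xi)-\tilde f_n(y-th;\xi)-\int_{-t}^t\big(\tilde J_n(y+rh;\xi)-\tilde J_n(y;\xi)\big)h\,dr .$$
Hence the $L^2$ norm of $\tilde J_n(y;\xi)h$ is at most $v_n/t+\ell_nt/2$. Take $t=\sqrt{2v_n/\ell_n}$ and integrate along the segment from $y$ to $y'$. ∎

### 2.3 Proof of Theorem 1

Put $Z=[\![z_0^k]\!]$, $R=\alpha\max\{Z,\varepsilon\}$ and $D_n=[\![y_n^k-y_n^{k-1}]\!]$. Then $D_0\le R$, $\eta\le R$ and $\gamma\le\Lambda R$.

**Step 1: the trackers $y_n$.** Apply Lemma 5 to $y_n$ with $Q=\mathbb R^{d_n}$, and index the resulting quantities by $n$. Assumption (W) gives
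$$\tau_n\le v_n,\qquad\iota_n\le v_n/\sqrt B,\qquad\mu_n^2+S_n^2\le D_{n-1}^2 .$$
Since $\beta_nv_n\le\eta s_n$, we have $D_n\le\mu_n+j_n$ with $j_n=(2S_n+3\eta s_n)/\sqrt b$. By Cauchy–Schwarz and $b=16N$,
$$\sum_nj_n\le\tfrac12\|S\|+\tfrac34\eta .$$
Lemma 6 first gives $\|S\|\le\frac72R$, and then
$$D_n,\ \mu_n,\ \|S\|\le4R. \tag{3}$$
By Lemma 7, $S_n\le\sqrt{2v_n\ell_n}\,D_{n-1}$. Hence $S/(4R)\in\mathcal S$.

If $\beta_n=\eta s_n/v_n$, Lemma 5 gives
$$[\![e_n^k]\!]\le\frac{v_n}{\sqrt B}+\sqrt{\frac{v_n}{b\eta}}\Big(\eta\sqrt{s_n}+\frac{S_n}{\sqrt{s_n}}\Big).$$
Otherwise $\beta_n=1$ and $v_n\le\eta s_n$. Then $y_n^{k+1}$ is a plain batch average, so $[\![e_n^k]\!]\le v_n/\sqrt B+v_n/\sqrt b$, and the same bound holds. Summing and using (2),
$$\sum_n\Lambda_n[\![e_n^k]\!]\le\frac{\sum_n\Lambda_nv_n}{\sqrt B}+5R\sqrt{\frac{H_{\rm val}}{b\eta}}. \tag{4}$$

**Step 2: the trackers $z_n$.** Apply Lemma 5 to $z_{n-1}$, with input $u^k=(y_{n-1}^k,z_n^k)$, map $\varphi((y,z);\xi)=J_n(y;\xi)^\top z$, and $Q$ the unit ball. Mark the resulting quantities with a prime and the index $n$. Put
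$$A=\sum_{n=1}^N[\![e_n'^{\,k}]\!],\qquad D_n'=[\![z_n^k-z_n^{k-1}]\!].$$
Then $D_N'=0$. Since $\|z_n^k\|\le1$, assumption (W) gives
$$\iota_n'\le1/\sqrt B,\qquad\sqrt{\mu_n'^2+S_n'^2}\le D_n'+\ell_nD_{n-1}. \tag{5}$$

The variances $\tau_n'^2$ also telescope. The mean of $\varphi(u^{k-1};\xi)$ is $z_{n-1}^k-e_n'^{\,k}$, so
$$\tau_n'^2\le[\![z_n^{k-1}]\!]^2-[\![z_{n-1}^k-e_n'^{\,k}]\!]^2\le[\![z_n^k]\!]^2+\frac1K-[\![z_{n-1}^k]\!]^2+2[\![e_n'^{\,k}]\!].$$
Summing and using $K\ge N$ gives $\|\tau'\|^2\le2+2A$. Thus $\|\tau'\|\le2+A/2$.

Let $U=\|S'\|+\gamma\|\tau'\|$. Lemma 5 gives $D_{n-1}'\le\mu_n'+j_n'$ with $\sum_nj_n'\le U/2+\gamma$. Apply Lemma 6 in the order $n=N,\dots,1$, using (3) and (5), to get
$$\mu_n',\ \|S'\|\le5\Lambda R+U/2 .$$
It follows that $U\le7\Lambda R+U/2+\gamma A/2$. Therefore
$$U\le14\Lambda R+\gamma A,\qquad\sum_n\mu_n'\le12N\Lambda R+A/2, \tag{6}$$
where the second inequality uses $N\gamma\le1$.

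By Lemma 5 and Cauchy–Schwarz,
$$A\le\frac N{\sqrt B}+\frac U{4\sqrt\gamma}\le\frac N{\sqrt B}+\frac72R\sqrt{\frac\Lambda\eta}+\frac A4 .$$
Rearranging,
$$\frac32A\le\frac{2N}{\sqrt B}+28R\sqrt{\frac{N\Lambda}{b\eta}}. \tag{7}$$

**Step 3: the gradient error.** Fix $k$ and omit it from the notation. Define the residuals
$$r_n=y_n-f_n(y_{n-1}),\qquad r_n'=z_{n-1}-J_n(y_{n-1})^\top z_n .$$
Let $\bar y_n=f_n\circ\cdots\circ f_1(x)$, $\bar z_N=1$ and $\bar z_{n-1}=J_n(\bar y_{n-1})^\top\bar z_n$, so that $\bar z_0=\nabla F(x)$. The mean maps are 1-Lipschitz with $\ell_n$-Lipschitz Jacobians. Hence
$$\|y_n-\bar y_n\|\le\sum_{m\le n}\|r_m\|,\qquad\|z_{n-1}-\bar z_{n-1}\|\le\|r_n'\|+\|z_n-\bar z_n\|+\ell_n\|y_{n-1}-\bar y_{n-1}\|.$$
Consequently
$$\|z_0-\nabla F(x)\|\le\sum_n\|r_n'\|+\sum_n\Lambda_n\|r_n\|.$$

We have $[\![r_n^k]\!]\le[\![e_n^k]\!]+\mu_n$ and $[\![r_n'^{\,k}]\!]\le[\![e_n'^{\,k}]\!]+\mu_n'$. Combine (3), (4), (6), (7), the choice of $B$, and $5^2+28^2\le29^2$. This gives
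$$\mathcal E:=[\![z_0^k-\nabla F(x^k)]\!]\le\frac\varepsilon4+\max\{Z,\varepsilon\}\Big(29\sqrt{\frac{\alpha H}{b\varepsilon}}+16N\Lambda\alpha\Big).$$
By the choice of $\alpha$, each term in the parentheses is at most $1/8$. So $\mathcal E\le\frac12\max\{Z,\varepsilon\}$.

**Step 4: descent.** By the chain rule, $\nabla F$ is $\Lambda$-Lipschitz. Therefore
$$F(x^{k+1})\le F(x^k)-\frac\alpha2\Big(\|\nabla F(x^k)\|^2+(1-\alpha\Lambda)\|z_0^k\|^2-\|z_0^k-\nabla F(x^k)\|^2\Big).$$
Taking expectations and summing over $k$,
$$[\![\nabla F(x^k)]\!]^2\le\frac{2\Delta}{\alpha K}-\frac{Z^2}2+\mathcal E^2\le\frac{\varepsilon^2}2-\frac{Z^2}2+\frac{Z^2+\varepsilon^2}4\le\varepsilon^2 .\qquad∎$$

## 3. The lower bounds

Apart from the problem parameters, notation in this section is independent of Section 2.

We use hidden chains and radial squashing as in Carmon et al. [9], and we localize the noise in the spirit of [5]. Hiding a vector in many weakly biased signs is the "dense weak hiding" of [6]. Proposition 11 adapts the chain of [6] to our setting; a bounded-gradient finite-sum variant appears in [10]. The main new construction is Proposition 12.

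In each construction the instance is random, and the output satisfies $\|\nabla F(\hat x)\|\ge4\varepsilon$ with probability at least $1/2$. By averaging, some fixed instance then has $\mathbb E\|\nabla F(\hat x)\|\ge2\varepsilon$.

### 3.1 Chains

On $\mathbb R^D$, define
$$r(z)=\sqrt{1+\|z\|^2}-1,\qquad\rho(z)=\nabla r(z)=\frac z{\sqrt{1+\|z\|^2}} .$$
The map $\rho$ takes values in the unit ball and has Jacobian $(I-\rho\rho^\top)/\sqrt{1+\|z\|^2}$. Its first two derivatives are bounded by absolute constants.

Fix a smooth nondecreasing $\psi$ that equals 0 on $(-\infty,\frac14]$ and 1 on $[\frac12,\infty)$. For unit vectors $u_1,\dots,u_T$ and $X=(X_1,\dots,X_T)\in(\mathbb R^D)^T$, set
$$a_j=\langle u_j,\rho(X_j)\rangle,\qquad p_j=\psi(a_j),\qquad p_0=1,\qquad\chi_j=p_{j-1}\exp\Big(-\sum_{i\ge j}p_i\Big).$$

**Lemma 8.** Let $P(X)=\sum_jr(X_j)-W(a_1,\dots,a_T)$, where $W$ is smooth and $\partial_jW\ge2$ whenever $p_{j-1}=1$. If $a_T\le\frac12$, then $\|\nabla P(X)\|\ge\frac14$.

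*Proof.* Let $j$ be the first index with $a_j\le\frac12$, so that $p_{j-1}=1$. Write $a=a_j$, $\rho=\rho(X_j)$, $s=\sqrt{1+\|X_j\|^2}$ and $t=\partial_jW/s$. Block $j$ of the gradient is $g=\rho-t(u_j-a\rho)$.

If $t\ge1$, then $-\langle g,u_j\rangle\ge1-a^2-a\ge\frac14$, because $-1\le a\le\frac12$. If $t<1$, then $s>2$, and $\langle g,\rho\rangle=1-(1+ta)/s^2\ge\frac12$. ∎

**Lemma 9.** Let primes denote derivatives in any unit direction $Y=(Y_1,\dots,Y_T)$. Then
$$\sum_j\big(|\chi_j|+|\chi_j'|+|\chi_j''|\big)\le C .$$

*Proof.* Each $p_j$ is a nonnegative function of $X_j$ with bounded Hessian, so $\|\nabla p_j\|^2\le Cp_j$. With $Y_0=0$, this gives
$$|p_j'|\le C\sqrt{p_j}\,\|Y_j\|,\qquad|p_j''|\le C\|Y_j\|^2 .$$
Let $Q_j=\sum_{i\ge j}p_i$. Then $|Q_j'|\le C\sqrt{Q_j}$ and $|Q_j''|\le C$. So $e^{-Q_j}$ and its first two derivatives are bounded by $Ce^{-Q_j/2}$.

By the product rule, summand $j$ is at most $C(p_{j-1}e^{-Q_j/2}+\|Y_{j-1}\|^2)$. Finally,
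$$p_{j-1}e^{-Q_j/2}\le e^{1/2}\int_{Q_j}^{Q_{j-1}}e^{-t/2}\,dt,$$
and these integrals sum to at most 2. ∎

By polarization, a bound on second directional derivatives bounds the Lipschitz constant of a Jacobian, up to a factor 2. We use this below without comment.

### 3.2 Hiding

Let $\theta_1,u_1,\dots,\theta_T,u_T$ be independent and uniform on $\{\pm D^{-1/2}\}^D$. We call $\theta_j$ the *key* of stage $j$.

For $\sigma\ge2$, a *copy* of $\theta_j$ is $\hat\theta_j=\sigma\,\theta_j\odot\zeta$, where $\zeta$ is a fresh vector of independent signs with mean $1/\sigma$. Given $\theta_j$, a copy has mean $\theta_j$ and norm $\sigma$.

Suppose that each query, and also the output, determines vectors $A_j,B_j$ in the unit ball of $\mathbb R^D$, by a rule that does not involve the hidden vectors. Fix $\nu\in(0,1]$. We say that the query *touches* stage $j$ if
$$\langle\theta_j,A_j\rangle\ge\tfrac14\quad\text{or}\quad|\langle u_j,B_j\rangle|\ge\tfrac\nu4 .$$

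**Lemma 10.** Let $m_*=\sigma^2/400$. Suppose that round $t\le K$ uses $m_t$ copies of every key, where the $m_t$ are deterministic, $m_t\le m_*/2$ and $\sum_tm_t\le Tm_*/2$. Suppose also that for every $j$:

> (∗) The answer to a query that touches no stage $\ge j$ is a fixed function of the round index, the query, $(\theta_i,u_i)_{i<j}$, and the round's copies of $\theta_1,\dots,\theta_j$.

If $D$ is large enough in terms of $K,M,T,\nu$, then the output touches stage $T$ with probability at most $\frac14$.

*Proof.* Fix the algorithm's random seed. Split the rounds greedily into consecutive blocks, each with $\sum m_t\le m_*$. Every block but the last has $\sum m_t>m_*/2$, so there are at most $T$ blocks. Add empty blocks to make exactly $T$, and count the output as a last query in block $T$.

Consider the simulated run in which every query in block $j$ is answered by the $j$th function in (∗). Suppose that, for every $j$, no simulated query in block $j$ touches a stage $\ge j$. Then the simulated and real runs coincide, by induction on the queries, and the output does not touch stage $T$. It remains to show that this event is likely.

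The simulated queries in block $j$ are determined by three things: $(\theta_i,u_i)_{i<j}$, all copies of $\theta_1,\dots,\theta_{j-1}$, and the at most $m_*$ copies of $\theta_j$ from block $j$. Condition on these. The vectors $u_i$ for $i\ge j$ and $\theta_i$ for $i>j$ remain uniform. By Bayes' rule, $\theta_j$ has independent coordinates with means
$$\bar\theta_l=D^{-1/2}\tanh(\lambda s_l),\qquad\lambda=\operatorname{artanh}(1/\sigma)\le2/\sigma,$$
where $s_l$ is the sum of the observed signs in coordinate $l$.

Unconditionally, $\|\bar\theta\|^2$ is an average of $D$ i.i.d. variables in $[0,1]$, each with mean at most
$$\frac4{\sigma^2}\Big(m_*+\frac{m_*^2}{\sigma^2}\Big)<\frac1{90}.$$
By Chebyshev's inequality, $\|\bar\theta\|\le\frac18$ except with probability $O(1/D)$.

When $\|\bar\theta\|\le\frac18$, each $\langle\theta_i,A_i\rangle$ with $i\ge j$ has conditional mean at most $\frac18$. Each $\langle u_i,B_i\rangle$ with $i\ge j$ has conditional mean 0. All of them have conditional variance at most $1/D$. Chebyshev's inequality and a union bound give total failure probability $O((KM+1)T/(\nu^2D))$. ∎

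### 3.3 The cost of gradient noise

**Proposition 11.** For each $n$ and small $\varepsilon$, $\mathcal K(\varepsilon)\ge c\Delta\ell_n\varepsilon^{-3}$ on the class of Theorem 2.

*Proof.* Make every level other than $n$ an identity map. Set
$$R=1/\ell_n,\qquad X=x/R,\qquad T=\lfloor\Delta/(64\varepsilon R)\rfloor,\qquad\sigma=c_0/\varepsilon,$$
where $c_0$ is a small absolute constant. In this proof only, define $a_j,p_j,\chi_j$ using $\theta_j$ in place of $u_j$. A sample consists of one copy of each key, and
$$f_n(x;\xi)=16\varepsilon R\sum_j\Big[r(X_j)-2p_{j-1}(1+a_j)-2\chi_j\langle\hat\theta_j-\theta_j,\rho(X_j)\rangle\Big].$$

*The objective.* We have $F=16\varepsilon R\,P(X)$ with $W=2\sum_jp_{j-1}(1+a_j)\in[0,4T]$. So the initial gap is at most $\Delta$. Also $\partial_jW\ge2p_{j-1}$. By Lemma 8, $\|\nabla F\|\ge4\varepsilon$ whenever $a_T\le\frac12$.

*The assumptions.* Each deterministic summand has bounded first and second derivatives and involves at most two adjacent blocks. Lemma 9 controls the random part. Hence, almost surely,
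$$\|\nabla f_n(x;\xi)\|\le C\varepsilon(\sqrt T+\sigma),\qquad\|\nabla^2f_n(x;\xi)\|\le C\varepsilon\sigma/R .$$
These are at most 1 and $\ell_n$ when $c_0$ and $\varepsilon$ are small, because $\varepsilon\sqrt T\to0$. The variance of $f_n(x;\xi)$ is at most $C(\varepsilon R\sigma)^2/D$, which is at most $v_n^2$ for large $D$.

*Hiding.* For queries to level $n$ and for the output, take $A_j=\rho(X_j)$. For other queries take $A_j=0$. Always take $B_j=0$ and $\nu=1$.

Suppose a query to level $n$ touches no stage $\ge j$. Near the query, $p_i=0$ for $i\ge j$. Thus $\chi_j=p_{j-1}$ and $\chi_i=0$ for $i>j$. The key $\theta_j$ cancels, and summand $j$ becomes
$$r(X_j)-2p_{j-1}\big(1+\langle\hat\theta_j,\rho(X_j)\rangle\big).$$
Later summands reduce to $r(X_i)$, and earlier ones involve only earlier keys and their copies. So (∗) holds.

Lemma 10 with $m_t=1$ shows that more than $T\sigma^2/800\ge c\Delta\ell_n\varepsilon^{-3}$ rounds are needed. ∎

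### 3.4 The cost of noise in inner values

**Proposition 12.** Let $1\le q\le m<N$ and $I=\{m-q+1,\dots,m\}$. Put $\bar v=\sqrt q\,\min_{n\in I}v_n$ and $\ell=\min_{n\in I}\ell_n$. For small $\varepsilon$,
$$\mathcal K(\varepsilon)\ge c\,\Delta\,\Lambda_m^2\,\bar v\,\min\{1,\sqrt{\bar v\ell}\}\,\varepsilon^{-3}$$
on instances of (S) whose levels are independent and are deterministic outside $I$. If the levels in $I$ may share their randomness, the bound is $q$ times larger. If $q=1$, every sample map in the construction is 1-Lipschitz.

The construction has two length scales. The inner levels write a key of tiny norm $\delta$ into a register, under noise of constant size. The outer levels reveal the next direction only if the register contains that key. They then lead the iterate along this direction for a distance $R\gg\delta$, and the next key is switched on gradually along the way.

*Proof.* Let $\kappa=e^4$ and let $C_0$ be a large absolute constant. Set
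$$R=\max\{\bar v,\sqrt{\bar v/\ell}\},\quad\varepsilon'=16\kappa\varepsilon,\quad\delta=\frac{C_0\varepsilon'}{\Lambda_m},\quad\nu=\frac\delta R,\quad\sigma=\frac{\bar v}{C_0\delta},\quad T=\Big\lfloor\frac\Delta{5\varepsilon'R}\Big\rfloor .$$
As $\varepsilon\to0$, both $\nu$ and $\varepsilon'\sqrt T$ tend to 0, while $\sigma$ and $T$ tend to infinity. In particular we may assume $\nu\le1$ and $\sigma^2\ge800q$.

**Step 1: the instance.** Define
$$h_{\rm far}(a)=\int_0^a\psi(|t|/\nu)\,dt,\qquad h_{\rm near}(a)=\nu+a-h_{\rm far}(a).$$
Both functions are nondecreasing, their derivatives sum to 1, and their second derivatives are bounded by $C/\nu$. Moreover $h_{\rm far}=0$ on $[-\nu/4,\nu/4]$, and $\nu/2\le h_{\rm near}\le3\nu/2$.

For $x,w\in(\mathbb R^D)^T$ and $X=x/R$, let
$$\Phi(x,w)=\varepsilon'R\sum_j\Big[r(X_j)-2h_{\rm far}(a_j)-2\psi\big(\langle\theta_j,\rho(w_j/\delta)\rangle\big)\,h_{\rm near}(a_j)\Big].$$
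Let $\omega$ be a Bernoulli$(1/q)$ coin, and let $\Gamma(x;\xi)\in(\mathbb R^D)^T$ have blocks
$$\Gamma_j(x;\xi)=\delta\big[p_{j-1}\theta_j+\chi_j(q\omega\hat\theta_j-\theta_j)\big].$$
The levels act on triples $(x,w,t)$, with $t\in\mathbb R$, by
$$(x,w,t)\mapsto\begin{cases}(x,\ w,\ t),&n\le m-q,\\(x,\ w+\Gamma(x;\xi)/q,\ t),&n\in I,\\(x,\ w,\ t+(\ell_n/\Lambda_m)\Phi(x,w)),&n>m.\end{cases}$$
Level 1 first embeds $x$ as $(x,0,0)$, and level $N$ returns only the last coordinate.

In the *independent* version, each level in $I$ has its own coin and its own copies. In the *shared* version, they all use the same coin and copies.

**Step 2: the objective.** Since $\mathbb E\Gamma_j=\delta p_{j-1}\theta_j$, the composition of the mean maps is $F^\circ(x)=\varepsilon'R\,P(X)$ with
$$W=2\sum_j\Big[h_{\rm far}(a_j)+\psi\Big(\frac{p_{j-1}}{\sqrt{1+p_{j-1}^2}}\Big)h_{\rm near}(a_j)\Big].$$
Each summand is nondecreasing in every $a_i$. If $p_{j-1}=1$, the factor $\psi$ in summand $j$ equals $\psi(1/\sqrt2)=1$, so $\partial_jW\ge2$. Lemma 8 gives
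$$\|\nabla F^\circ(x)\|\ge4\kappa\varepsilon\qquad\text{whenever }a_T\le\tfrac12 .$$
Also $W(0)\ge0$ and $W\le5T$, so the initial gap is at most $\Delta$.

**Step 3: the assumptions.** The summands of $\Phi$ involve disjoint pairs $(x_j,w_j)$. Each has gradient of norm at most
$$C\varepsilon'R\Big(\frac1R+\frac\nu\delta\Big)\le C\varepsilon',$$
and Hessian of norm at most
$$C\varepsilon'R\Big(\frac1{\nu R^2}+\frac1{R\delta}+\frac\nu{\delta^2}\Big)\le\frac{C\varepsilon'}\delta .$$
For large $C_0$ and small $\varepsilon$, it follows that $\|\nabla\Phi\|\le C\varepsilon'\sqrt T\le1$ and $\|\nabla^2\Phi\|\le\Lambda_m/\kappa$. So each level $n>m$ has Lipschitz constant at most $\kappa_n:=1+\ell_n/\Lambda_m$, and its Jacobian is $(\ell_n/\kappa)$-Lipschitz.

Now let $n\in I$. We use Lemma 9, the identity $\delta\sigma=\bar v/C_0$, and the inequalities $\bar v\le R$ and $\bar v\le\ell R^2$. For large $C_0$ and small $\varepsilon$:

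- the Jacobian of $\Gamma/q$ has norm at most $C(\delta/R)(1/q+\omega\sigma)\le1/q+\omega$;
- this Jacobian has Lipschitz constant at most $C\delta\sigma/R^2\le\ell/\kappa$;
- the variance of $\Gamma/q$ is at most $(\delta/q)^2\,q\sigma^2\sum_j\chi_j^2\le\bar v^2/q\le v_n^2$.

Hence
$$\mathbb E\|J_n\|^2\le\mathbb E(1+1/q+\omega)^2=1+5/q+3/q^2\le\kappa_n^2,\qquad\kappa_n:=1+3/q .$$
If $q=1$, then $\|J_n\|\le3\le\kappa_n$ almost surely.

Put $\kappa_n=1$ for the identity levels. Then $1\le\prod_n\kappa_n\le\kappa$. Apply the rescaling (1) with $C_n=\kappa_n$. The resulting instance satisfies the three inequalities in (S) with constants $(1,\ell_n,v_n)$. Its objective is $F=F^\circ/\prod_n\kappa_n$. This has gap at most $\Delta$, and $\|\nabla F\|\ge4\varepsilon$ whenever $a_T\le\frac12$. The rescaling does not involve the hidden vectors, so we can analyze queries in the original coordinates.

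The product condition in (S) holds in the shared version too. Each noisy level has Jacobian $\mathrm{Id}+E_n(\xi)$, where $E_n$ maps the $x$-coordinates into the $w$-coordinates and vanishes on the other coordinates. Thus $E_nE_{n'}=0$. The product over $I$ is therefore $\mathrm{Id}+\sum_nE_n(\xi)$, whose mean is the product of the means. All other factors are deterministic.

**Step 4: hiding.** Take $A_j=\rho(w_j/\delta)$ and $B_j=\rho(X_j)$, with $w=0$ for queries to level 1 and for the output.

Suppose a query touches no stage $\ge j$. Near the query, for every $i\ge j$,
$$p_i=0,\qquad h_{\rm far}(a_i)=0,\qquad\psi\big(\langle\theta_i,\rho(w_i/\delta)\rangle\big)=0 .$$
So $\Phi$ and $\Gamma_1,\dots,\Gamma_{j-1}$ involve only hidden vectors and copies with index below $j$. Also $\Gamma_i=0$ for $i>j$. Finally $\chi_j=p_{j-1}$, so $\Gamma_j=\delta p_{j-1}q\omega\hat\theta_j$. Hence (∗) holds conditionally on all the coins.

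Copies are used only when a coin equals 1. So round $t$ uses $m_t\le q\le m_*/2$ copies of each key. The mean $\bar m$ of $m_t$ is 1 in the independent version and $1/q$ in the shared version.

Suppose $K\le Tm_*/(8\bar m)$. By Markov's inequality, $\sum_tm_t\le Tm_*/2$ with probability at least $\frac34$. Apply Lemma 10 conditionally on the coins. With probability at least $\frac9{16}$ the output does not touch stage $T$, and then $\|\nabla F(\hat x)\|\ge4\varepsilon$.

Finally,
$$Tm_*\ge c\,\frac\Delta{\varepsilon R}\cdot\frac{\bar v^2\Lambda_m^2}{\varepsilon^2},\qquad\frac{\bar v}R=\min\{1,\sqrt{\bar v\ell}\}.$$
This gives both bounds. ∎

### 3.5 Proofs of Theorems 2 and 4

*Proof of Theorem 2.* Apply Proposition 11 for each $n$, and Proposition 12 with $q=1$ for each $m<N$. The largest of these bounds is $c\Delta H_*\varepsilon^{-3}$. Undoing the normalization (1) contributes the factor $G^2$. ∎

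*Proof of Theorem 4.* Here $G=1$, $\ell_n=L$, $v_n=V$ and $\Lambda_n=(N-n)L$.

For the upper bound, Hölder's inequality gives $\sum_n\sqrt{s_n}\le N^{3/4}$ on $\mathcal S$. Hence $H_{\rm val}\le N^{7/2}L^2V$. Also $N\Lambda=N^2L\le N^{5/2}L^2V$. For small $\varepsilon$ the $\varepsilon^{-3}$ term in Theorem 1 dominates, which gives the claim.

For the lower bounds, take $q=m=\lfloor N/2\rfloor\ge N/3$ in Proposition 12. Then $\Lambda_m\ge NL/2$, $\bar v=V\sqrt q$ and $\bar v\ell\ge1/\sqrt3$. We obtain $cN^{5/2}\Delta L^2V\varepsilon^{-3}$ for independent levels and $cN^{7/2}\Delta L^2V\varepsilon^{-3}$ in general. ∎
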